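\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\title[The complexity of simultaneous conjugacy]
{The Complexity of Simultaneous Conjugacy in Groups of Piecewise Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassabov and Matucci solved the simultaneous conjugacy problem in Thompson's group $F$ and, given several oracles, in the groups $\PL_{S,G}(I)$. We solve it in $F$ in time $O(n\log^2n)$, or $O(n\log n)$ with randomization, for tuples of any length. When the slopes and breakpoints come from finitely generated algebraic data, we solve it in time polynomial in their bit size, although a conjugator may need exponentially many breakpoints. We also remove the oracles: in every finitely generated group $\PL_{S,G}(I)$ the simultaneous conjugacy problem is equivalent to the word problem.
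\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $I=[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. It has two standard generators $x_0,x_1$, see \cite{CFP}. It belongs to the family of groups $\PL_{S,G}(I)$ of Bieri and Strebel \cite{BS}, in which the breakpoints range over an additive group $S$ and the slopes over a multiplicative group $G$.

The \emph{simultaneous conjugacy problem} in a group takes as input two tuples $(y_1,\dots,y_k)$ and $(z_1,\dots,z_k)$, and asks whether some $g$ satisfies $g^{-1}y_ig=z_i$ for every $i$. For us $k$ is always part of the input. The case $k=1$ is the \emph{ordinary} conjugacy problem, which can be solvable when the simultaneous one is not \cite{BH}.

Guba and Sapir solved the ordinary problem for $F$ in 1997 \cite{GS1} and raised the simultaneous one in 1999 \cite{GS2}. Brin and Squier \cite{BrSq} classified conjugacy classes in the group of all piecewise linear homeomorphisms. Extending their method, Kassabov and Matucci \cite{KM} solved the simultaneous problem in $F$. They also solved it in $\PL_{S,G}(I)$, assuming arithmetic in $S$ and $G$, three further oracles for the ordinary problem, and a fourth for the simultaneous one. They give no bound on the running time. For single elements of $F$ much more is now known. The strand diagrams of Belk and Matucci \cite{BM1} led to a linear time algorithm \cite{BHMM}, and shortest conjugators have quadratic length in the worst case \cite{BM2}. So a subquadratic algorithm cannot afford to write a conjugator down.

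Our first result is optimal up to logarithmic factors. Time is measured on a random access machine with words of $O(\log n)$ bits.

\begin{thm}\label{A}
The simultaneous conjugacy problem in $F$ can be decided in deterministic time $O(n\log^2n)$, where $n$ is $k$ plus the total length of the input words in $x_0^{\pm1},x_1^{\pm1}$. A randomized algorithm decides it in time $O(n\log n)$, with one-sided error of probability at most $1/n$.
\end{thm}

Listing the breakpoints and slopes of an element in binary can be exponentially shorter than writing it as a word (Example~\ref{ex:long}). The problem remains tractable for such inputs, and in many more groups.

\begin{thm}\label{B}
Let $K$ be a real number field, let $G$ be a finitely generated group of positive elements of $K$, and let $S\subseteq K$ be a finitely generated $\Z[G]$-module containing $1$. The simultaneous conjugacy problem in $\PL_{S,G}(I)$ can be decided in time polynomial in the number of bits needed to list the breakpoints and slopes of the input. The algorithm also describes the set of all conjugators, in compressed form.
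\end{thm}

This covers the groups of Stein \cite{St} and Cleary's golden ratio group \cite{Cl}. As far as we know, it is new for these even when $k=1$. Finally, we determine exactly which hypotheses are needed for solvability. We call $(S,G)$ \emph{computable} if its operations and its order are computable.

\begin{thm}\label{C}
Let $\Gamma=\PL_{S,G}(I)$.
\begin{enumerate}
\item[(i)] If $(S,G)$ is computable, then the simultaneous conjugacy problem in $\Gamma$, the ordinary conjugacy problem in $\Gamma$, and the combination of the problems \textup{(R1)--(R3)} of Section~\ref{sec:req} are Turing equivalent. They are solvable if $G$ is finitely generated and $S$ is a finitely generated $\Z[G]$-module.
\item[(ii)] If $\Gamma$ is finitely generated, then its simultaneous conjugacy problem is Turing equivalent to its word problem.
\end{enumerate}
\end{thm}

Section~\ref{sec:idea} fixes notation and sketches the method, and Section~\ref{sec:req} collects the arithmetic. Section~\ref{sec:stair} recalls the stair algorithm of \cite{KM}, and Section~\ref{sec:red} reduces the problem for tuples to problems about single elements and one identity test. Theorems~\ref{C}, \ref{B} and \ref{A} are proved in Sections~\ref{sec:dec}, \ref{sec:poly} and \ref{sec:F}. Section~\ref{sec:ex} has examples and two questions that we leave open.

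\section{The idea of the argument}\label{sec:idea}

\subsection{Notations}
Let $S\le\R$ be an additive group containing $1$, and let $G$ be a nontrivial group of positive reals with $GS=S$. An \emph{$(S,G)$-map} is an increasing piecewise linear bijection between compact intervals with endpoints in $S$, with slopes in $G$ and with finitely many breakpoints, all in $S$. The $(S,G)$-maps $I\to I$ form the group $\Gamma=\PL_{S,G}(I)$. Let $\cI\le S$ be generated by all $(\lambda-1)s$ with $\lambda\in G$ and $s\in S$.

\begin{lem}[{\cite[Theorem A4.1]{BS}}]\label{lem:BS}
For $a<b$ and $a'<b'$ in $S$, an $(S,G)$-map $[a,b]\to[a',b']$ exists if and only if $(b'-a')-(b-a)\in\cI$.
\end{lem}

Hence elements of $\Gamma$ move points of $S$ by elements of $\cI$. Conversely, an $(S,G)$-map between subintervals of $(0,1)$ that moves some point of $S$ by an element of $\cI$ extends to an element of $\Gamma$.

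The \emph{jump} of $f$ at $x$ is $\sigma_f(x)=f'(x^+)/f'(x^-)$. If $gz=yg$, the chain rule gives
\begin{equation}\label{eq:jump}
\sigma_g(z(x))\,\sigma_z(x)=\sigma_y(g(x))\,\sigma_g(x).
\end{equation}

An \emph{orbital} of $z\in\Gamma$ is a maximal interval on which $z$ has no fixed point. Remove from $I$ the intervals on which $z$ is the identity and the fixed points that lie in $S$. The closures of the remaining intervals are the \emph{blocks} of $z$; on them $z$ is an almost one-bump function in the sense of \cite{KM}. A block has endpoints in $S$ and contains finitely many fixed points. The slope of $z$ at each of them, taken from inside the block, differs from $1$. The interior ones are not in $S$, so no $(S,G)$-map breaks there.

\subsection{Outline of the strategy}\leavevmode

\smallskip\noindent\textbf{Step 1.} \emph{Pin the conjugator.} We cover the support of the tuple by blocks, using each point at most twice. Except where the tuple is commutative, we find in each chosen block a point whose image is forced.

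\smallskip\noindent\textbf{Step 2.} \emph{Build the only candidate.} The stair algorithm extends each forced value over its block. The result is large but repetitive, and we compute it in compressed form.

\smallskip\noindent\textbf{Step 3.} \emph{Test the candidate.} We check the equations $gz_i=y_ig$ without expanding $g$.

\section{Computational Requirements}\label{sec:req}

The pair $(S,G)$ is \emph{computable} if $S$ and $G$ can be numbered so that the group operations, the action of $G$ on $S$, and equality and order in $S$ are computable. Elements of $\Gamma$ are then given by their breakpoints and slopes. We consider three problems.
\begin{itemize}
\item[(R1)] Given $s\in S$, decide whether $s\in\cI$.
\item[(R2)] Given positive $s,s'\in S$, decide whether $s'\in Gs$.
\item[(R3)] Given $w\in\Gamma$, decide which isolated fixed points of $w$ lie in $S$.
\end{itemize}

In the rest of this section $K,G,S$ are fixed as in Theorem~\ref{B}. The \emph{size} of an element of $K$ is the number of bits in its coordinates with respect to a fixed $\Q$-basis. Field operations, signs and integer parts are computable in polynomial time. Any fixed absolute value of a nonzero element of size $m$ lies between $2^{-O(m)}$ and $2^{O(m)}$. We fix a basis of the free abelian group $G$, so that its elements have \emph{exponent vectors}.

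\begin{lem}\label{lem:arith}
Membership of an element of $K$ in $G$, in $S$ and in $\cI$ is decidable in polynomial time. If $\lambda\in G$ has size at most $m$, where $m\ge2$, then its exponent vector has entries $O(m)$ and is computable in polynomial time. If moreover $\lambda\ne1$, then
\begin{equation}\label{eq:baker}
|\log\lambda|\ge m^{-C},
\end{equation}
where $C$ depends only on $K$ and $G$.
\end{lem}

\begin{proof}
Consider the archimedean places of $K$ and the finitely many places at which some element of $G$ is not a unit. By Kronecker's theorem, the logarithms of these absolute values embed $G$ as a discrete subgroup of a real vector space. So a fixed linear map recovers the exponents from these logarithms, which are $O(m)$. To test membership in $G$, approximate the exponents, round them, and multiply out. Inequality~\eqref{eq:baker} follows from Baker's theorem \cite[Theorem 3.1]{Ba}: a nonzero integer combination of fixed logarithms of algebraic numbers, with coefficients bounded by $H\ge2$, has absolute value at least $H^{-O(1)}$.

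Let $N$ be $S$ or $\cI$. It is a finitely generated module over the subring $R\subseteq K$ generated by $G$. Let $K_0$ be the fraction field of $R$, with ring of integers $\mathcal O_0$, and put $\mathcal O=\mathcal O_0[G]$. Since $\mathcal O$ is a finitely generated $R$-module, $\rho\,\mathcal O\subseteq R$ for some nonzero $\rho\in R$. If $v_1,\dots,v_r\in N$ is a basis of $K_0N$, then $\bigoplus\rho\,\mathcal Ov_i$ has finite index in $N$, because proper quotients of $\mathcal O$ are finite. It therefore suffices to test membership in $\mathcal O$. The class number is finite, so $\mathcal O=\mathcal O_0[1/\omega]$ for some $\omega\in\mathcal O_0$. For a suitable constant $C'$, an element $\xi\in K_0$ of size $m$ lies in $\mathcal O$ exactly when $\omega^{C'm}\xi\in\mathcal O_0$.
\end{proof}

A \emph{floating number} is an expression $a+\lambda^T\xi$, where $a,\xi\in K$, $\lambda\in G$, $\lambda<1$, and the integer $T\ge0$ is written in binary. Affine maps over $K$ take floating numbers to floating numbers.

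\begin{lem}\label{lem:float}
In polynomial time we can compare a floating number with an element of $K$, and decide whether two floating numbers are equal.
\end{lem}

\begin{proof}
Suppose we compare $a+\lambda^T\xi$ with $b$. If $a=b$, the sign of $\xi$ decides. Otherwise \eqref{eq:baker} gives a polynomial threshold for $T$, above which $|\lambda^T\xi|<|a-b|/2$ and below which we can evaluate the expression.

Now consider $a+\lambda^T\xi$ and $b+\mu^U\zeta$. If an exponent is below the threshold, we evaluate that number and use the first case. If both are above it, equality means $a=b$ and $\lambda^T\xi=\mu^U\zeta$. For $\xi\zeta\neq0$ we decide this by testing whether $\xi/\zeta\in G$ and comparing exponent vectors.
\end{proof}

\section{The Stair Algorithm}\label{sec:stair}

Lemmas~\ref{lem:stair} and~\ref{lem:block} restate the linearity boxes and the stair algorithm of \cite[Section 4]{KM}, together with the invariant of Brin and Squier \cite{BrSq}. We include the short proofs.

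\subsection{One orbital}
Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be orbitals of $z$ and $y$. Suppose that both maps move points to the right, with the same initial slope $c>1$ and the same final slope $d<1$. Orbitals on which they move points to the left are handled by inverting both maps.

The breakpoints of $z$ cut $[\alpha,\beta)$ into half-open \emph{pieces}: a first one, a last one, and possibly some middle ones. Put
\[
\varphi_z(x)=\lim_{t\to\infty}c^t\bigl(z^{-t}(x)-\alpha\bigr).
\]
The sequence is constant once $z^{-t}(x)$ is in the first piece. So $\varphi_z$ is a locally piecewise linear homeomorphism $(\alpha,\beta)\to(0,\infty)$ with $\varphi_z\circ z=c\,\varphi_z$. It equals $x-\alpha$ on the first piece and on its image. For $q>0$ define $g_q$ and $M_z$ by
\[
g_q(x)=\varphi_y^{-1}\bigl(q\,\varphi_z(x)\bigr),\qquad
M_z(\varphi_z(x))=\prod_{t\in\Z}\sigma_z(z^t(x)).
\]
Note that $g_{cq}=y\,g_q$.

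\begin{lem}\label{lem:stair}\leavevmode
\begin{enumerate}
\item[(i)] The map $g_q$ is the only homeomorphism $g:(\alpha,\beta)\to(\alpha',\beta')$ with $gz=yg$ that is affine of slope $q$ near $\alpha$. It is affine on $(\alpha,x]$ if $z$ is affine there and $y$ is affine on $(\alpha',\alpha'+q(x-\alpha)]$.
\item[(ii)] We have $g_q(p)=p'$ if and only if $q=\varphi_y(p')/\varphi_z(p)$.
\item[(iii)] The map $g_q$ has finitely many breakpoints if and only if $M_y(qs)=M_z(s)$ for all $s>0$. In that case $q\in c^{\Z}\varphi_y(b')/\varphi_z(b)$ for some breakpoints $b$ of $z$ and $b'$ of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness follows from $g=y^tgz^{-t}$, and the rest of (i) and (ii) from the definitions. For (iii), follow $\sigma_{g_q}$ along the orbit of $x$. It starts at $1$. By \eqref{eq:jump} it changes only at the finitely many points that are breakpoints of $z$ or preimages of breakpoints of $y$. Its eventual value is $M_y(q\varphi_z(x))/M_z(\varphi_z(x))$, which proves the criterion. The product of all jumps of $z$ in the orbital is $d/c\ne1$, so $M_z$ is not identically $1$. This gives the last assertion.
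\end{proof}

The mirror statements hold at $\beta$. The next formula will control the growth of slopes from one orbital to the next.

\begin{lem}\label{lem:slope}
Suppose that $g=g_q$ has finitely many breakpoints, and let $x\in(\alpha,\beta)$. Let $a$ be the least $t\in\Z$ with $z^t(x)$ outside the first piece, and let $a+b$ be the least $t$ with $z^t(x)$ in the last piece. Let $\eta$ be the product of the slopes used at the times $a\le t<a+b$. Define $a',b',\eta'$ in the same way from $y$ and $g(x)$. Then
\[
g'(\beta^-)=qc^{a'-a}\cdot\frac{\eta'}{\eta}\cdot d^{\,a+b-a'-b'}
\quad\text{and}\quad \varepsilon'\le qc^{a'-a}\le 1/\varepsilon,
\]
where $\varepsilon,\varepsilon'$ are the lengths of the first pieces of $z,y$.
\end{lem}

\begin{proof}
For the formula, take right derivatives of $gz^{2t}=y^{2t}g$ at $z^{-t}(x)$ with $t$ large. For the bounds, note that $qc^{a'-a}=(y^{a'}g(x)-\alpha')/(z^a(x)-\alpha)$.
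\end{proof}

\subsection{One block}
Let $B$ be a block of $z$ with fixed points $\beta_0<\dots<\beta_r$, and let $B'$ be a block of $y$. A \emph{conjugator on $B$} is an $(S,G)$-map $g:B\to B'$ with $gz=yg$. If one exists, the blocks are \emph{compatible}: $B'$ has fixed points $\beta'_0<\dots<\beta'_r$, and the slope of $y$ at $\beta'_j$ equals that of $z$ at $\beta_j$.

Assume this, and prescribe a slope $q$ at some $\beta_j$. Apply Lemma~\ref{lem:stair} to one orbital after another, moving away from $\beta_j$ in both directions. Leave each fixed point with the slope with which it was reached. We say that $q$ \emph{propagates} if each map so obtained has finitely many breakpoints.

\begin{lem}\label{lem:block}
A conjugator on $B$ with slope $q$ at $\beta_j$ exists if and only if $q\in G$ and $q$ propagates. It is then the union of the maps above. In particular, a conjugator on $B$ is determined by its slope at one fixed point, or by its value at one point of $S$ interior to $B$.
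\end{lem}

\begin{proof}
A conjugator does not break at an interior fixed point, so necessity and uniqueness follow from Lemma~\ref{lem:stair}. Conversely, let $g$ be the union. All its slopes lie in $qG=G$, since $g=y^tgz^{-t}$. Suppose that $x$ is its first breakpoint outside $S$. Then $g(x)\notin S$ and $z(x)\neq x$, and after inverting we may assume $z(x)<x$. By \eqref{eq:jump}, $z(x)$ is an earlier breakpoint outside $S$, a contradiction.
\end{proof}

\section{Pinning the conjugator}\label{sec:red}

Fix tuples $(z_i)$ and $(y_i)$ in $\Gamma$. Let $P_z$ consist of $0$, $1$ and the endpoints of all blocks of all $z_i$, and define $P_y$ likewise. The tuples are \emph{aligned} if the following hold.
\begin{itemize}
\item For each $i$, the blocks of $z_i$ and $y_i$, listed in order, correspond bijectively, and corresponding blocks $B,B'$ are compatible.
\item An increasing bijection $\pi:P_z\to P_y$ takes the endpoints of each block $B$ to those of $B'$, and $\pi(x)-x\in\cI$ for all $x\in P_z$.
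\end{itemize}
Conjugate tuples are aligned, and every conjugator extends $\pi$. From now on we assume that the tuples are aligned.

Take the union of the interiors of all blocks of all $z_i$. The closures of its connected components are the \emph{components} of the tuple, and the rest of $I$ is filled by closed \emph{gaps}. Each $z_i$ preserves every component and is the identity on every gap. The map $\pi$ matches each component or gap $J$ with one, $J'$, of the tuple $(y_i)$. By Lemma~\ref{lem:BS} there are $(S,G)$-maps between matching gaps, and any of them can be used in a conjugator. So the problem splits into one problem for each component.

Call a component $J$ \emph{free} if it is the only block it contains, the maps $z_i|_J$ commute with each other, and so do the maps $y_i|_{J'}$. A \emph{pin} for a block $B$ is a pair of points $p,p'\in S$, interior to $B$ and $B'$, such that every conjugator of the tuples on the component containing $B$ takes $p$ to $p'$.

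\begin{prop}\label{prop:pin}
Let $J$ be a component.
\begin{enumerate}
\item[(i)] Suppose that $J$ is free and is a block of $z_i$. Then every conjugator on $J$ for the pair $z_i,y_i$ conjugates the whole tuples on $J$.
\item[(ii)] Suppose that $J$ is not free. Let $B_1,\dots,B_m$ be a minimal family of blocks whose interiors cover the interior of $J$. Then the procedure in the proof finds a pin for each $B_j$, or shows that the tuples are not conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $g$ be such a conjugator. For each $l$, the maps $gz_lg^{-1}$ and $y_l$ commute with $y_i$ on $J'$ and have the same initial slope. They are equal by Lemma~\ref{lem:block}.

(ii) Write $B_j=[a_j,b_j]$, in increasing order. By minimality, $a_j<a_{j+1}<b_j<b_{j+1}$, and no point is interior to three of the $B_j$. If $m\ge2$, use $p=a_{j+1}$ for $B_j$ with $j<m$, and $p=b_{m-1}$ for $B_m$, with $p'=\pi(p)$. If $m=1$ and some $p\in P_z$ is interior to $J$, use $p$ and $\pi(p)$.

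Otherwise $J$ is the only block in $J$. List the indices $i$ for which $z_i|_J$ is not the identity. By Lemma~\ref{lem:block}, the initial slope embeds the centralizer of such a $z_i|_J$ in $G$. So commutation is transitive among these maps, and the same holds on $J'$. As $J$ is not free, there are consecutive indices $i,l$ in the list such that one of the pairs $z_i|_J,z_l|_J$ and $y_i|_{J'},y_l|_{J'}$ does not commute. If the other pair commutes, the tuples are not conjugate. If neither does, put
\[
p=\inf\{x\in J: z_iz_l(x)\ne z_lz_i(x)\},
\]
and define $p'$ likewise. The two products agree near the left end of $J$. So $p$ is an interior breakpoint of one of them, and $p,p'$ is a pin.
\end{proof}

In case (ii) each $B_j$ is a block of one generator, and carries at most one conjugator $g_j$ for that generator respecting its pin. If all the $g_j$ exist, define the \emph{candidate} $g_J$ to be $g_j$ on $[a_j,a_{j+1}]$ for $j<m$, and $g_m$ on $B_m$. The pins make it continuous, and no other map can conjugate the tuples on $J$. We have proved the following criterion.

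\begin{prop}\label{prop:crit}
Two aligned tuples are conjugate if and only if every free component carries a conjugator for one generator that is nontrivial there, and on every other component $J$ the candidate exists and satisfies $g_Jz_i=y_ig_J$ for all $i$.
\end{prop}

\section{Removing the oracles}\label{sec:dec}

For $a,s\in S$ with $s>0$, and $\lambda\in G$ with $\lambda>1$, let $\tau(a,s,\lambda)$ be the map supported on $[a,a+(\lambda+1)s]$ that has slope $\lambda$ on $[a,a+s]$ and slope $\lambda^{-1}$ on the rest of its support. We call it a \emph{tent}. It lies in $\Gamma$ if its support lies in $I$.

\begin{proof}[Proof of Theorem~\ref{C}(i)]
Assume first that (R1)--(R3) can be solved. Then (R3) gives the blocks, and (R1) lets us test alignment. Every point that occurs in Section~\ref{sec:stair}, once $q\in G$, has the form $s/\rho$ with $s\in S$ and $\rho$ in the ring generated by $G$. Such points can be added, compared, and multiplied by elements of $G$. Lemma~\ref{lem:stair} gives one possible slope $q$ for a pinned block, and finitely many modulo $c^\Z$ for a free one. Each is a quotient of two such points, so (R2) decides whether it is in $G$, and a search then finds it. Lemma~\ref{lem:stair}(iii) decides whether it propagates, and iterating $g=ygz^{-1}$ computes the conjugator. Proposition~\ref{prop:crit} now solves the simultaneous problem, and hence the ordinary one.

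Next we reduce (R1)--(R3) to the ordinary problem. Fix $\lambda>1$ in $G$ and $a\in S\cap(0,1)$. In (R1) and (R2) we may make the inputs small by multiplying by a power of $\lambda$. For small $s_0>0$, Lemma~\ref{lem:BS} shows that $\tau(a,s_0,\lambda)$ and $\tau(a+s,s_0,\lambda)$ are conjugate exactly when $s\in\cI$. If $s'/s\in G$, a dilation about $a$ extends to an element of $\Gamma$ conjugating $\tau(a,s,\lambda)$ to $\tau(a,s',\lambda)$. Conversely, by Lemma~\ref{lem:stair}(iii), any conjugator of these tents has a slope in $\lambda^\Z s'/s$. This handles (R1) and (R2).

For (R3), let $\beta$ be an isolated fixed point of $w$. We may assume that $\beta$ is not $0$, $1$ or a breakpoint, so that $w$ has a slope $\theta\ne1$ near $\beta$. In each of the two orbitals adjacent to $\beta$, choose a tent with parameter $\mu$ whose support is moved off itself by $w^2$ and misses the $w^2$-orbits of the breakpoints of $w^2$. Call these tents $\tau_1,\tau_2$, and put $z=w^2\tau_1\tau_2$. Then $z$ has the same orbitals as $w$. Choose $\mu$ so that $\mu^{-2}$ is not the product of the jumps of $w^2$ along any orbit in these two orbitals. In each of them, exactly one $z$-orbit then has jump product $\mu^{-2}$. A piecewise linear homeomorphism commuting with $z$ preserves this orbit, so it is a power of $z$ on that orbital by Lemma~\ref{lem:stair}.

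Let $h$ be the identity on $[0,\beta]$ and $w$ on $[\beta,1]$. The map $y=hzh^{-1}$ is affine near $\beta$, so it lies in $\Gamma$, and it can be computed. If $\beta\in S$, then $h\in\Gamma$, and $y,z$ are conjugate. Conversely, suppose $gz=yg$ with $g\in\Gamma$. Then $h^{-1}g$ commutes with $z$, so both its slopes at $\beta$ are even powers of $\theta$. Hence $\sigma_g(\beta)$ is an odd power of $\theta$, and $\beta\in S$.

Finally, suppose that $G$ and the module $S$ are finitely generated. The affine group $S\rtimes G$ is then finitely generated and metabelian, and every such group has solvable conjugacy problem by Noskov's theorem \cite{No}. Words for given elements can be found by search. Now $s\in\cI$ if and only if $s$ is trivial in the abelianization, and $s'\in Gs$ if and only if $s$ and $s'$ are conjugate. The fixed point of $x\mapsto\theta x+b$ lies in $S$ if and only if this map is conjugate to $x\mapsto\theta x$. So (R1)--(R3) are solvable.
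\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
The word problem reduces trivially to the simultaneous conjugacy problem. For the converse, tents show that every element of $G$ is a slope, and every point of $S\cap(0,1)$ a breakpoint, of some element of $\Gamma$. So the slopes of a finite generating set generate $G$, and its breakpoints together with $1$ generate the module $S$. By \cite{No} we can compute and test equality in $S\rtimes G$. By (i), applied relative to the word problem of $\Gamma$, it remains to compute the order of $S$. For this it is enough to approximate each fixed element of $S\supseteq G$ to any desired precision.

Let $f_-$ be a tent with support $[0,a]$, $a<1$, and let $f_+$ be a tent whose support begins at $a$. For $u,v\in\Gamma$, the elements $uf_-u^{-1}$ and $vf_+v^{-1}$ commute if and only if $u(a)\le v(a)$. Indeed, if $v(a)<u(a)$, the first moves an endpoint of the support of the second. So the word problem lets us compare points in the orbit of $a$.

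Fix $\theta<1$ in $G$ and an integer $M>1/\theta$, and put $R=M\theta/(1-\theta)>1$. The maps $t\mapsto\theta(t+m)$, for $m=0,\dots,M$, send $[0,R]$ into itself, and their images cover it. So the values $P(\theta)$ are dense in $[0,R]$, where $P$ ranges over the nonzero polynomials with coefficients in $\{0,\dots,M\}$ and no constant term. Choose a small positive $b\in\cI$. In the coordinate $x=a+bt$, these $M+1$ maps are restrictions of elements of $\Gamma$. Thus from $P$ we obtain a word taking $a$ to $a+bP(\theta)$. Consequently we can compare $P(\theta)$ with any fixed $t\in(0,R)$ such that $bt\in\cI$.

For $t=1$, this compares $\theta$ with the positive root of $P(X)=1$, which lies between $\theta$ and $\theta/P(\theta)$. These roots approach $\theta$ from both sides, so we can approximate $\theta$. We can then approximate every $t$ as above, and hence, after scaling by a power of $\theta$, every fixed element of $b^{-1}\cI$. Each $s\in S$ is the quotient of two such numbers, $(1-\theta)s/b$ and $(1-\theta)/b$.
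\end{proof}

\section{The case of algebraic slopes}\label{sec:poly}

Here $K,G,S$ are as in Theorem~\ref{B}. ``Polynomial'' refers to the size of the input, and $z,y$ are input elements or their inverses.

\subsection{Following an orbit}
We use the notation of Section~\ref{sec:stair}.

\begin{lem}\label{lem:orbit}
An orbit of $z$ spends polynomially many steps in middle pieces of slope other than $1$, and at most exponentially many in those of slope $1$. Given $x\in K\cap(\alpha,\beta)$ and $t\in\Z$ of polynomial size, we can compute in polynomial time the floating number $z^t(x)$. We can also compute the times at which the orbit of $x$ enters the pieces, and the points of $K$ at which it does so.
\end{lem}

\begin{proof}
On the middle pieces the displacement $z(x)-x$ is at most $1$ and at least $2^{-p}$, for a polynomial $p$. Each step inside a piece of slope $\lambda$ multiplies it by $\lambda$. Together with \eqref{eq:baker}, this proves the first assertion. For the same reason, a point of polynomial size leaves the first piece under $z$, or the last piece under $z^{-1}$, in polynomially many steps. So we can cross a piece of slope $1$ with one division, and any other piece one step at a time. Each crossing applies an affine map of polynomial size. From the time $t_0$ at which the orbit is in the last piece, $z^t(x)=\beta+d^{\,t-t_0}(z^{t_0}(x)-\beta)$. The first piece is treated symmetrically.
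\end{proof}

\subsection{Short descriptions}

\begin{defin}
Let $h$ be an $(S,G)$-map, and let $V_1,\dots,V_\ell$ be the \emph{vertices} of its graph, that is, the points $(x,h(x))$ with $x$ a breakpoint, in order. A \emph{short description} of $h$ consists of:
\begin{itemize}
\item its domain, its range, its initial slope, and the number $\ell$;
\item a polynomial time procedure that, given $i$, returns $V_i$ as a pair of floating numbers, together with the jump there;
\item a partition of $\{1,\dots,\ell\}$ into polynomially many segments, each with a polynomially bounded \emph{period} $m$.
\end{itemize}
Within a segment the jumps must have period $m$, and $V_{i+m}=A(V_i)$ must hold for a fixed pair $A$ of affine maps, one for each coordinate. Slopes and jumps are written as exponent vectors, and all integers have polynomially many digits.
\end{defin}

The next lemma is an affine version of the periodicity lemma of Fine and Wilf \cite{FW}.

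\begin{lem}\label{lem:FW}
Equality of two maps with short descriptions is decidable in polynomial time.
\end{lem}

\begin{proof}
Compare the domains, the ranges and the numbers of vertices, and overlay the two partitions. Consider a common segment, indexed from $1$. Let the lists $V$ and $V'$ have periods $m,m'$ there, with affine pairs $A,A'$. Compare their first $m+m'+2$ terms by Lemma~\ref{lem:float}. If these agree, then $AA'V_i=V_{i+m+m'}=A'AV_i$ for $i=1,2$. As $V_1$ and $V_2$ differ in both coordinates, $AA'=A'A$. Induction now gives $V_i=AA'V_{i-m-m'}=A'AV_{i-m-m'}=V'_i$ on the whole segment.
\end{proof}

\begin{prop}\label{prop:short}
Let $B,B'$ be compatible blocks of $z,y$. Let $q=c^N\xi$, where $c$ is the slope of $z$ at $\beta_j$, and $N\in\Z$ and $\xi\in K$ have polynomial size. In polynomial time we can decide whether there is a conjugator $g$ on $B$ with slope $q$ at $\beta_j$. If there is, we can compute a short description of $g$, and evaluate $g^{\pm1}$, as floating numbers, at points of $K$ of polynomial size.
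\end{prop}

\begin{proof}
Check that $\xi\in G$. Then consider an orbital entered with slope $c^N\xi$, normalized as in Section~\ref{sec:stair}. Put $L(x)=\alpha'+\xi(x-\alpha)$. Choose $W=[x_0,z(x_0))$, of polynomial size, such that $W$ and $L(W)$ lie in the first pieces of $z$ and $y$. Since $g_q=y^Ng_\xi$,
\[
g_q(z^t(x))=y^{t+N}(L(x))\qquad(x\in W,\ t\in\Z).
\]
Together with Lemma~\ref{lem:orbit}, this evaluates $g_q^{\pm1}$.

Let $p_1<\dots<p_m$ be the points $x\in W$ such that the orbit of $x$ contains a breakpoint of $z$, or the orbit of $L(x)$ contains one of $y$. By \eqref{eq:jump}, every vertex of $g_q$ is among the points
\[
\bigl(z^t(p_i),\,y^{t+N}(L(p_i))\bigr),
\]
which occur in the lexicographic order of $(t,i)$. Mark the times $t$ at which one of these $2m$ orbits enters a new piece. The marked times and the intervals between them partition $\Z$ into polynomially many parts. Within an unmarked interval, the passage from $t$ to $t+1$ applies one fixed pair of affine maps to all $m$ points and does not change their jumps. So we can compute all jumps from \eqref{eq:jump}, starting from the value $1$. The map $g_q$ has finitely many breakpoints exactly when all jumps on the last interval are $1$. Discarding the points with jump $1$ then gives the segments of a short description.

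It remains to bound the data passed to the next orbital. In the notation of Lemma~\ref{lem:slope}, put $e=N+a'-a$. The final slope is $d^{N'}\xi'$, where
\[
\xi'=c^e\xi\,\eta'/\eta,\qquad N'=N-e+b-b'.
\]
By Lemmas~\ref{lem:slope} and~\ref{lem:orbit}, $|\log(c^e\xi)|$ and the exponent vectors of $\eta,\eta'$ are bounded by a polynomial independent of $\xi$. Hence so is $|\log\xi'|$. By \eqref{eq:baker}, a single polynomial therefore bounds $|e|$ on all orbitals. So each orbital adds a polynomially bounded vector to the exponents of $\xi$, and at most an exponential amount to $|N|$. All sizes remain polynomial, and Lemma~\ref{lem:block} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{lem:arith} we can find the blocks, test alignment and find the pins in polynomial time. By Lemma~\ref{lem:orbit}, the slopes in Lemma~\ref{lem:stair}(ii) and (iii) can be put in the form required by Proposition~\ref{prop:short}. On a free component there are polynomially many of them modulo $c^\Z$. Testing each one gives all conjugators there, up to left multiplication by powers of the chosen $y_i$.

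On any other component $J$ we compute the maps $g_j$. We cut their vertex lists at the pins by binary search, using Lemma~\ref{lem:float}, and join the parts. The slopes at the junctions are products of jumps, which can be computed segment by segment. This gives a short description of $g_J$.

To describe $g_Jz_i$, locate in this list the points $z_i(b)$, where $b$ runs over the breakpoints of $z_i$, and cut the segments there. Apply $z_i^{-1}$ to the first coordinates; it is affine on each new segment. At each $b$ compute the jump by the chain rule, and include $(b,g_Jz_i(b))$ as a segment on its own exactly when that jump is not $1$. Describe $y_ig_J$ in the same way, and compare the two maps by Lemma~\ref{lem:FW}. Proposition~\ref{prop:crit} gives the answer. The conjugators are obtained by combining the maps found on the components with arbitrary $(S,G)$-maps on the gaps.
\end{proof}

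\section{The case of Thompson's group}\label{sec:F}

Now $S=\cI=\Z[\frac12]$ and $G=\langle2\rangle$, and we call $(S,G)$-maps \emph{dyadic maps}. A word of length $n$ can have about $n$ breakpoints with about $n$ digits each. So for Theorem~\ref{A} we must avoid coordinates altogether.

\subsection{Codes}
A \emph{cell} is an interval $u=[m2^{-h},(m+1)2^{-h}]\subseteq I$, and its \emph{depth} is $|u|=h$. Two cells are nested or have disjoint interiors. For dyadic $x$, let $\nu(x)$ be the least $h\ge0$ with $2^hx\in\Z$. The larger of the values of $\nu$ at the endpoints of $u$ is $|u|$, and $\nu>|u|$ in the interior of $u$.

A \emph{tile} of a dyadic map $Q$ is a cell that $Q$ maps affinely onto a cell. The maximal tiles subdivide the domain of $Q$. The \emph{code} of $Q$ is the sequence of pairs
\[
\bigl(\nu(x),\,\nu(Q(x))\bigr),
\]
as $x$ runs through the endpoints of the maximal tiles. We call both the pair and the point $x$ an \emph{entry}. The code gives the lengths of these tiles and of their images. So two elements of $F$ are equal if and only if their codes are.

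All lengths and values of the sequences below will be $n^{O(1)}$. An \emph{operation} on such sequences is one of the following:
\begin{itemize}
\item read or create an entry, extract a range, concatenate, or add a fixed vector to all entries;
\item for one of the forms $i$, $j$, $\pm(j-i)$ in an entry $(i,j)$, find its minimum on a range, or find the first or last entry of a range where it is at most a given number;
\item repeat a given part of the word of consecutive differences a given number of times.
\end{itemize}

Each operation can be done in time $O(\log n)$ without destroying its inputs. This is a standard use of Rytter's balanced grammars \cite{Ry}, with minima stored as in \cite{NS}. We keep the first entry, and put the consecutive differences at the leaves of an AVL tree. Each node records the length and the sum of its word, and the least prefix sum of each of the four forms. Searches follow a bounded number of branches. Splitting and joining create $O(\log n)$ new nodes and share all the others. A power is formed by repeated doubling, followed by joining the required doubles in increasing order. This takes time $O(\log n)$ in all, because the cost of a join is proportional to one plus the difference of the heights.

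\begin{lem}[Gluing]\label{lem:glue}
The code of a dyadic map $Q$ on $[a,b]$ can be computed from the codes of its restrictions to $[a,x]$ and $[x,b]$ with $O(1)$ operations.
\end{lem}

\begin{proof}
Concatenate the codes at $x$. We must delete the entries interior to the largest tile that has $x$ in its interior, if there is such a tile. Put $\kappa=\nu(Q(x))-\nu(x)$, and let the \emph{weight} of an entry $(i,j)$ be $\max(i,j-\kappa)$. Let $x_-<x<x_+$ be the nearest entries with $j-i\ne\kappa$, or the end entries if there are none. We claim that, for $h<\nu(x)$, the cell of depth $h$ around $x$ is a tile if and only if both $[x_-,x)$ and $(x,x_+]$ contain an entry of weight at most $h$.

If that cell is a tile, its endpoints are entries of weight at most $h$, and all entries between them have $j-i=\kappa$. Conversely, take the nearest such entries $l<x<r$. The entries strictly between them have $j-i=\kappa$ and $i>h$. So $[l,r]$ is a cell of depth $h$, and its image is a cell of depth $h+\kappa$. The depths of each listed tile in $[l,r]$ and of its image are read from an entry interior to $[l,r]$. So all these tiles have slope $2^{-\kappa}$, and $[l,r]$ is a tile.

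Between $x_-$ and $x_+$ the weight is just $i$. Hence the least admissible $h$, and the corresponding $l$ and $r$, are found with $O(1)$ operations.
\end{proof}

A \emph{tree} is a finite binary tree of cells with root $I$, and its \emph{division points} are the endpoints of its leaves. We store the depth of each node and the values of $\nu$ at its endpoints. An element of $F$ is given by a domain tree and a range tree, and maps the leaves of the first affinely onto those of the second \cite{CFP}. The leaf \emph{at} $x$ is the leaf containing $x$ and the points just to its right.

\begin{lem}[Sweeping]\label{lem:sweep}
Suppose we are given the code of $Q:[a,b]\to[a',b']$, two trees, and their leaves at $a$ and at $a'$. Let $s$ be the number of nodes of the first tree contained in $[a,b]$, plus the number of nodes of the second contained in $[a',b']$. With $O(1+s)$ operations we can cut $Q$ at the division points of the first tree and the preimages of those of the second, obtaining the codes of the parts and the leaves containing them.

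If the trees are the domain trees of $z$ and $y$, we can also compute the code of $yQz^{-1}$. It has at most $s$ more entries than that of $Q$.
\end{lem}

\begin{proof}
Let $u,u'$ be the leaves at $a,a'$. While the first listed tile strictly contains $u$, or its image strictly contains $u'$, halve it by inserting an entry. After this, the right endpoint of $u$ is an entry if it lies in $[a,b]$, since a tile having it in its interior would strictly contain $u$. The same holds for $u'$. So the first cut is at the first entry $(i,j)$ after $a$ with $i\le|u|$ or $j\le|u'|$. Every halved tile has the cut in its interior, so the two lists obtained are again codes.

Continue with the right-hand part. Each cut uses up a leaf. Each halving uses up an internal node contained in $[a,b]$ or $[a',b']$. This proves the first assertion.

On a part lying in $u$, with image in $u'$, the code of $yQz^{-1}$ is obtained by adding the vector
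\begin{equation}\label{eq:delta}
\delta=\bigl(|z(u)|-|u|,\ |y(u')|-|u'|\bigr)
\end{equation}
to all entries. The only exceptions are coordinates belonging to division points, which are read from the trees. Glue the results by Lemma~\ref{lem:glue}. Only the halvings have increased the number of entries.
\end{proof}

\subsection{The Stair Algorithm on codes}
Consider orbitals of $z$ and $y$ as in Section~\ref{sec:stair}, with final slope $d=2^{-e}$. Let $s$ count the nodes of the two domain trees contained in these orbitals. Let $p_t=z^t(p_0)$ and $p'_t=y^t(p'_0)$ be dyadic orbits in them. We call $[p_t,p_{t+1}]$ a \emph{window}.

\begin{lem}\label{lem:windows}
Suppose we are given the code of a dyadic map $Q_0:[p_0,p_1]\to[p'_0,p'_1]$ and the leaves at $p_0,p'_0$. Put $Q_t=y^tQ_0z^{-t}$. With $O(1+s)$ operations we can find an index $T$ and the code of $Q_T$, such that each later code is obtained from the previous one by adding $(e,e)$. The code of $Q_T$ has at most $s$ more entries than that of $Q_0$. Within the same bound we can compute the code of $Q_1\cup\dots\cup Q_{T'}$ for a given $T'$.
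\end{lem}

\begin{proof}
Call a window \emph{regular} if it lies in the interior of a domain leaf $u$ of $z$, and its image lies in the interior of a domain leaf $u'$ of $y$. Taking for $u,u'$ the leaves at the left ends, this means that all entries $(i,j)$ have $i>|u|$ and $j>|u'|$. A division point lies in at most two windows, so only $O(1+s)$ windows are irregular. We pass from each of these to the next window by Lemma~\ref{lem:sweep}. Windows have disjoint interiors, so the total cost is $O(1+s)$ and at most $s$ entries are added.

Along a run of consecutive regular windows the leaves $u,u'$ stay the same, and each step adds the vector $\delta$ of \eqref{eq:delta}. So the length of the run is found by division from the minima of the two coordinates, and the run can be skipped with $O(1)$ operations. The last run is infinite and has $\delta=(e,e)$. Its first window gives $T$.

By Lemma~\ref{lem:glue}, it remains to compute with $O(1)$ operations the code of the union $Q$ of $m\ge3$ consecutive regular windows, starting at $p_t$. On a cell in the domain of $Q$, the map $z$ is affine, has no fixed point, and has a cell as its image. So the cell and its image have disjoint interiors. Hence a tile of $Q$ with $p_{t+i}$ in its interior lies in the two windows adjacent to $p_{t+i}$.

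For $0<i<m$, let $w_i$ be the first entry of the code of $Q$ with $w_i\ge p_{t+i}$. It depends only on those two windows, so $w_{i+1}=z(w_i)$. The codes on the intervals $[w_i,w_{i+1}]$ therefore differ by multiples of $\delta$. So do the codes on $[w_2,p_{t+3}]$ and $[w_{m-1},p_{t+m}]$. Glue the first three windows, which locates $w_1$ and $w_2$. Then replace the word of differences between $w_1$ and $w_2$ by its $(m-2)$-th power.
\end{proof}

\begin{prop}\label{prop:code}
Let $B,B'$ be compatible blocks of $z,y$, with interior dyadic points $p,p'$. Let $\cT$ be a tree with $O(n)$ nodes that contains both trees of $z$ and has $p$ as a division point. Let $\cT'$ be such a tree for $y$ and $p'$. Let $s_B$ count the nodes of $\cT$ in $B$ and of $\cT'$ in $B'$. In time $O(s_B\log n)$ we can decide whether some conjugator on $B$ takes $p$ to $p'$, and if so compute its codes on the two sides of $p$.
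\end{prop}

\begin{proof}
Let $2^{\pm e_j}$, with $e_j\ge1$, be the slope of $z$ at $\beta_j$. Write $2^{-\kappa_j}$ for the slope of the desired conjugator $g$ there. Each check below is necessary for $g$ to exist, and we stop if one fails.

\emph{The first slope.} Check that $p$ and $p'$ lie in corresponding orbitals, with right ends $\beta_j$ and $\beta'_j$. Invert $z,y$ if needed, so that $z(p)>p$. Relative to the maximal cells of $B$, the points $p$ and $z(p)$ have $O(s_B)$ digits. So we can write down the code of the identity on $[p,z(p)]$. Lemma~\ref{lem:windows}, with $z$ in both roles, gives $\nu(z^t(p))$ for large $t$, and we obtain $\nu(y^t(p'))$ in the same way. As $g$ is affine near $\beta_j$, we must have $\kappa_j=\nu(y^t(p'))-\nu(z^t(p))$ for large $t$.

\emph{Near a fixed point.} Each $\beta_j$ lies in exactly one domain leaf of $z$ in $B$, and this leaf is nested with its image. Let $u_j$ be the smaller of these two cells, and define $u'_j$ likewise. The binary digits of $\beta_j$ after position $|u_j|$ repeat the path of length $e_j$ from the larger cell to the smaller. (At the right end of $B$ we use the expansion ending in ones.) The paths that lie in the same tree of $z$ are disjoint, so $\sum_je_j=O(s_B)$.

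Suppose $\kappa_j$ is known. Let $A_j$ be the affine map of slope $2^{-\kappa_j}$ taking $\beta_j$ to $\beta'_j$, and put $h_j=\max(|u_j|,|u'_j|-\kappa_j)$. Let $C_j\subseteq u_j$ and $C'_j\subseteq u'_j$ be the cells of depths $h_j$ and $h_j+\kappa_j$ containing $\beta_j$ and $\beta'_j$. If $A_j$ is the germ of a dyadic map, then for large $h$ the digits of $\beta_j$ after position $h$ agree with those of $\beta'_j$ after position $h+\kappa_j$. By periodicity this holds already for $h=h_j$, and we check it by comparing $e_j$ digits. Then $A_j(C_j)=C'_j$. The maps $z^{\pm1}$ are affine on $C_j$, and $y^{\pm1}$ on $C'_j$. So by Lemma~\ref{lem:stair}(i), the conjugating maps with germ $A_j$ on the adjacent orbitals agree with $A_j$ on $C_j$.

\emph{Crossing an orbital.} We go from $\beta_j$ to $\beta_{j+1}$; the leftward direction is symmetric. Arrange that $z$ moves points to the right. Let $p_1$ be the right endpoint of $C_j$, let $p_0=z^{-1}(p_1)$, and let $Q_0$ be the restriction of $A_j$ to $[p_0,p_1]$. It has at most $e_j$ maximal tiles, which are read from the digits of $\beta_j$. Apply Lemma~\ref{lem:windows}, and list the tiles of $Q_T$ to check that $Q_T$ is affine. All later $Q_t$ have the same slopes as $Q_T$, so this is exactly the condition for finitely many breakpoints. The slope of $Q_T$ gives $\kappa_{j+1}$, and hence $C_{j+1}$.

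Choose $T'\ge1$ so that all first coordinates in the codes of the $Q_t$ with $t\ge T'$ exceed $h_{j+1}$. The left endpoint of $C_{j+1}$ is an entry of the code of $Q_1\cup\dots\cup Q_{T'}$, since a tile around it would contain $\beta_{j+1}$. It is the last entry with first coordinate at most $h_{j+1}$, and we cut there.

Gluing these codes to the tiles $C_j$ gives the code of a conjugator on $B$. Summed over the orbitals, this takes $O(s_B)$ operations. Finally we sweep along $\cT$ and $\cT'$ by Lemma~\ref{lem:sweep}. This shows whether $g(p)=p'$, and gluing the parts gives the two required codes.

\emph{The size of the numbers.} Division points and fixed points have denominators $2^{O(n)}$. An orbit visits each half-open leaf without a fixed point at most once. So the orbits of $p$ and $p'$ reach the last leaves in $O(n)$ steps, and the first value $\kappa_j$ is $O(n^2)$. Likewise, in Lemma~\ref{lem:slope} we have $\varepsilon,\varepsilon'\ge2^{-O(n)}$, $b,b'=O(n)$ and $|\log(\eta'/\eta)|=O(n^2)$. Its inequality gives $|a-a'|\le|\kappa_j|/e_j+O(n)$, and its formula then gives
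\[
|\kappa_{j+1}|/e_{j+1}\le|\kappa_j|/e_j+O(n^2).
\]
Thus all $\kappa_j$ and $h_j$ are $n^{O(1)}$. The point $p_1$ is at distance at least $2^{-h_j-e_j}$ from $\beta_j$, and similarly for its image. So $T$ is $n^{O(1)}$, and $T'$ can be taken to be $n^{O(1)}$. The same then holds for the lengths and entries of all codes used, so each operation does take time $O(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Two tree pairs can be multiplied in linear time, and the size of the product is at most the sum of their sizes. Splitting the words in halves recursively, we obtain tree pairs of total size $O(n)$ in time $O(n\log n)$. Let $\cT$ be the union of the trees of all $z_i$, and $\cT'$ that of all $y_i$. After numbering their division points from left to right, we can compare points and test inclusion of nodes in constant time.

A dyadic fixed point interior to a leaf forces the map to be the identity on that leaf. So the blocks are the intervals between consecutive fixed division points that contain more than one leaf. The fixed points in a block correspond to its leaves that are nested with their images. Hence we can test alignment, find the components, and choose minimal covers greedily, in time $O(n\log n)$. In the last case of Proposition~\ref{prop:pin}, each restriction $z_i|_J$ or $y_i|_{J'}$ occurs in at most two commutators. These commutators therefore have total size $O(n)$. We compute them, read off the pins, and add their trees to $\cT$ and $\cT'$.

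On each free component $J$ choose a generator $z_i$ that is nontrivial there. Transport $z_i|_J$ and $y_i|_{J'}$ to $I$, by hanging the maximal cells of $J$, and those of $J'$, from arbitrary trees. A tree pair of size $s$ gives a word of length $O(s)$ in linear time, through the normal form of \cite{CFP}. Conjugacy of two words in $F$ is decidable in linear time by \cite{BHMM}, so all free components are tested in total time $O(n)$. If they all pass, we redefine every generator to be the identity on the free components, and treat these as gaps.

On the other components apply Proposition~\ref{prop:code} to each chosen block. A node lies in at most two chosen blocks, so $\sum_Bs_B=O(n)$. Between matching gaps choose a dyadic map by subdividing their maximal cells until the numbers agree. There are $O(n)$ such cells in all, since they are distinct nodes of $\cT$ or $\cT'$. Gluing everything gives the code of an element $g\in F$. By Proposition~\ref{prop:crit}, the tuples are conjugate if and only if $y_igz_i^{-1}=g$ for all $i$. Lemma~\ref{lem:sweep} gives the codes of all the $y_igz_i^{-1}$ with $O(n)$ operations in total.

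Let $w_i$ and $w$ be the words of differences of the codes of $y_igz_i^{-1}$ and $g$. We must decide whether
\[
w_1\#\cdots w_k\#=(w\#)^k,
\]
where $\#$ is a new letter. So far we have used time $O(n\log n)$. The shared AVL nodes therefore form straight-line programs of size $O(n\log n)$ for these two words, which have length $n^{O(1)}$. By a theorem of Je\.z \cite[Theorem 1]{Je}, equality of words of length $M$ given by straight-line programs of size $m$ is decidable in time $O(m\log M)$, provided $M$ fits in $O(1)$ machine words. This gives the bound $O(n\log^2n)$.

For the randomized bound we use fingerprints, following Karp and Rabin \cite{KR}. Encode the letters as positive integers, and regard each word as the list of coefficients of a polynomial. Evaluate both polynomials at a random residue modulo a prime of size $n^{O(1)}$ that exceeds $2nM$ and all the letters. This takes constant time per node. Equal words give equal values, and distinct words do so with probability at most $1/(2n)$. The prime can be found in polylogarithmic time with failure probability at most $1/(2n)$; on failure we accept. \qed

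\section{Examples and Questions}\label{sec:ex}

\begin{ex}
Take $S=\Z[1/(n_1\cdots n_r)]$ and $G=\langle n_1,\dots,n_r\rangle$ with integers $n_i\ge2$. Or take $S=\Z[\phi]$ and $G=\langle\phi\rangle$, where $\phi$ is the golden ratio. The groups $\PL_{S,G}(I)$ are finitely generated \cite{St,Cl}. A word of length $n$ has $O(n)$ breakpoints and slopes, each of size $O(n)$. So by Theorem~\ref{B}, simultaneous conjugacy in these groups is decidable in time polynomial in the word length.
\end{ex}

\begin{ex}\label{ex:long}
Compression cannot be avoided in Theorem~\ref{B}, even for $F$ and $k=1$. For $N\ge2$ let $z_N\in F$ have slopes $2,1,\frac12$, with breakpoints $2^{-N}$ and $1-2^{1-N}$. It is specified by $O(N)$ bits. Its two breakpoints lie on one orbit, $2^N-3$ steps apart. So $M_{z_N}$ equals $\frac14$ on the powers of $2$ and $1$ elsewhere, and all the $z_N$ are conjugate by Lemmas~\ref{lem:stair} and~\ref{lem:block}. Following \eqref{eq:jump} along this orbit shows that every conjugator between $z_N$ and $z_2$ has at least $2^N-4$ breakpoints. The domain tree of $z_N$, and hence its word length, is also exponential in $N$.
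\end{ex}

We have not been able to remove the logarithms from Theorem~\ref{A}, or the finite generation of $G$ from Theorem~\ref{B}, where it is needed for \eqref{eq:baker}.

\begin{quest}
Can simultaneous conjugacy in $F$ be decided in linear time? Can it be decided in polynomial time when $S=\Q$ and $G=\Q_{>0}$?
\end{quest}

\end{document}
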